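\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Mm}{\mathcal{M}}
\SetKwFor{RepTimes}{repeat}{times}{end}

\title{Massively Parallel Computation on Embedded Planar Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holm and T\v{e}tek [SODA 2023] proved that, given a straight-line embedding of a planar graph, one can count its connected components, find a bipartition and a minimum spanning tree, and approximate a shortest path, the diameter and the radius, in $O(1)$ massively parallel rounds with $O(n^{2/3+\epsilon})$ space per machine. Their proof builds a recursive algorithm for each problem.

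We give a short proof of the full theorem in which no problem is solved recursively. We first distribute the graph so that only $O(n^{2/3}\log n)$ vertices are shared between machines. We then tell every machine how these vertices are connected. Each problem follows from these two steps in a paragraph or two. The proof also covers embeddings by curves, parameterized by their total absolute curvature.
\end{abstract}

\section{Introduction}

In massively parallel computation (MPC) with $n^{1-\Omega(1)}$ space per machine, telling one cycle from two is conjectured to take $\Omega(\log n)$ rounds. Holm and T\v{e}tek~\cite{HT} discovered that this barrier disappears for planar graphs that come with a drawing.

\begin{theorem}[Holm and T\v{e}tek]\label{thm:main}
Fix $\epsilon>0$. Given an $n$-vertex planar graph with non-negative edge weights and a straight-line embedding, one can
\begin{enumerate}[(1),nosep]
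\item count its connected components,
\item find a bipartition or report that there is none,
\item find a minimum spanning forest,
\item find an $O(1)$-approximate shortest $st$-path for given $s,t$, with its edges stored in order,
\item find an $O(1)$-approximation of the diameter and the radius,
\end{enumerate}
using $O(n^{1/3-\epsilon})$ machines with $O(n^{2/3+\epsilon})$ space each. The output is always correct, and the number of rounds is $O(1)$ in expectation and with high probability.
\end{theorem}

As they observed, applying (3) to a Delaunay triangulation, computed in $O(1)$ rounds by~\cite{Goo97}, gives the exact Euclidean minimum spanning tree of points in the plane.

We give a simpler proof of Theorem~\ref{thm:main}. Besides parallel sorting, it relies on two classical sequential results: the planar separator theorem and the greedy spanner. Section~\ref{sec:curves} derives the extension to curved edges from~\cite{HT}. We do not treat the sublinear-time results of that paper.

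\subsection{Previous work}

\subsubsection{Massively parallel computation}
The proof in~\cite{HT} computes a cutting of the plane, an $r$-division of its sector graph, a ``hybrid'' pseudodivision of the input, and finally an ordinary pseudodivision. It then recurses on the regions. Connectivity, bipartition, spanning trees and distances each have their own way of compressing a region, and most need a second recursion to recover the solution.

Chang and Zheng~\cite{CZ} reduced the space to $n^{\gamma}$ for any constant $\gamma>0$ and obtained $(1+\epsilon)$-approximate distances. Their results are stronger, and we do not reprove them. Their proof adds a nested recursion, algorithms for redrawing and gluing compressed graphs, and planar emulators.

Closest to our plan is the work of Gan, Wirth and Zhang~\cite{GWZ} on grid graphs. To solve connectivity and minimum spanning forests, they first compute a separator that fits on one machine, by repeated sampling and splitting. Their axis-parallel cuts rely on the edges being short, and their space is $n^\gamma$ for $\gamma>4/5$.

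\subsubsection{Separators and sparsification}
The sampling argument we use is due to Haussler and Welzl~\cite{HW} and Clarkson and Shor~\cite{CS}. Applying the separator theorem to the cells of a coarse plane decomposition is also an established idea~\cite{ChS,AW,HP}, and it underlies both~\cite{HT} and~\cite{CZ}. Replacing a piece of a graph by a small graph on its boundary goes back at least to Eppstein et al.~\cite{EGIS}. Repeatedly merging and sparsifying edge sets is the filtering technique of Lattanzi et al.~\cite{LMSV}. Our contribution is an arrangement of these ideas that removes most of the earlier proof.

\subsection{Techniques}

\subsubsection{Separating the whole graph in advance}
Let $\Ss=n^{2/3+\epsilon}$. Given $m$ vertices and edges, we sample about $\Ss$ of them and triangulate the sample on one machine. Every cell of the triangulation meets $O(m\log n/\Ss)$ of the $m$ items. Deleting $O(\Ss/n^{1/3})$ cells breaks the triangulation into groups of $n^{2/3}$ cells. So, by removing an $O(n^{-1/3}\log n)$ \emph{fraction} of the items, we split the rest into parts that are polynomially smaller than $m$.

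The key point is that this fraction does not depend on $m$. After $O(1)$ repetitions every part fits on a machine, and only $O(n^{2/3}\log n)$ items have been removed in total. We count points, open edges and open triangles alike as cells. As a result, vertices of high degree and collinear points need no special treatment.

\subsubsection{MPC algorithms}
The machines now share only a set $X$ of $O(n^{2/3}\log n)$ vertices, and a sparse graph on $X$ fits on every machine with room to spare. One lemma computes such a graph, preserving either distances or bottleneck distances. A machine that combines it with its own edges can answer questions about the whole input. This half of the proof uses neither the embedding nor planarity.

\section{Preliminaries}

\subsection{Balanced separators}
\begin{fact}[Lipton and Tarjan {\cite[Theorem 2]{LT}}]\label{fact:LT}
For every $r\ge1$, a planar graph on $k$ vertices has a set of $O(k/\sqrt r)$ vertices whose deletion leaves components with at most $r$ vertices each. The set can be found in polynomial time.
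\end{fact}

\subsection{Greedy sparsification}
The \emph{length} of a path is the sum of its edge weights, and its \emph{bottleneck} is their maximum. We write $d_K(u,v)$ and $b_K(u,v)$ for the least length and the least bottleneck of a $uv$-path in a graph $K$. Both are $\infty$ if there is no such path. We let $\delta$ stand for either $d$ or $b$, and call the corresponding quantity the \emph{cost}. Replacing each edge $e$ of a path by a path of cost at most $\alpha w(e)$ multiplies the cost by at most $\alpha$.

\begin{fact}\label{fact:greedy}
Let $h\ge1$ be an integer. Put $\alpha=2h-1$ if $\delta=d$, and $\alpha=1$ if $\delta=b$. Scan the edges of a $k$-vertex multigraph by non-decreasing weight, and keep $xy$ unless the edges kept so far contain an $xy$-path of cost at most $\alpha w(xy)$. Then $O(k^{1+1/h})$ edges are kept.
\end{fact}

For $d$ this is the greedy spanner of Alth\"ofer et al.~\cite{ADDJS}. For $b$ it is Kruskal's algorithm, which keeps a forest. We call the procedure \emph{sparsifying}.

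\subsection{Massively parallel computation}
There are $\Mm=O(n/\Ss)$ machines, where $\Ss=n^{2/3+\epsilon}$. Each stores $O(\Ss)$ words and, in one round, computes locally and sends and receives $O(\Ss)$ words. A vertex is given with its coordinates, and an edge with its endpoints, their coordinates and its weight. Each takes $O(1)$ words. We assume that $\epsilon<1/3$ and that $n$ is large, since otherwise one machine holds the input. Constants may depend on $\epsilon$.

Sorting $O(n)$ records, and computing prefix sums or counts per key, takes $O(1)$ rounds~\cite{Goo99,GSZ}. Since $\Mm\le\Ss$, a machine can broadcast $O(\Ss)$ words to any set of machines in two rounds: it deals the message out in equal shares, and each recipient forwards its share to the others.

\subsection{Notation}
The \emph{objects} of the input graph $G$ are its vertices, viewed as points, and its edges, viewed as segments without their endpoints. They are pairwise disjoint, and there are at most $4n$ of them. An edge \emph{touches} each of its endpoints. We fix a triangle $\Delta$ that contains the drawing in its interior and is known to all machines.

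\section{MPC algorithm for dividing a planar graph}\label{sec:layout}

\begin{definition}
A \emph{layout} of a graph $G$ consists of a set $X$ of $O(n^{2/3}\log n)$ vertices, called \emph{terminals}, and subgraphs $G_1,\dots,G_\Mm$ of size $O(\Ss)$. The subgraphs are edge-disjoint, their union is $G$, and $V(G_i)\cap V(G_j)=X$ for $i\ne j$. Machine $i$ stores $G_i$ and $X$.
\end{definition}

In a layout, all edges at a non-terminal belong to one $G_i$. A layout remains a layout if we delete edges or make $O(1)$ more vertices terminals.

We compute a layout by iterating the following lemma, which is proved in Section~\ref{sec:split}.

\begin{lemma}\label{lem:split}
Let $A$ be a set of more than $\Ss$ objects, and let $R$ contain each of them independently with probability $\Ss/|A|$. From $R$ one can compute a rule, described by $O(|R|+1)$ words, that either \emph{removes} an object of $A$ or assigns it a number. Two touching objects that are not removed always get the same number. With probability $1-O(n^{-2})$,
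\begin{enumerate}[(a),nosep]
\item $|R|\le2\Ss$,
\item $O(|A|\,n^{-1/3}\log n)$ objects are removed, and
\item no number is assigned to more than $|A|/n^{\epsilon/2}$ objects.
\end{enumerate}
\end{lemma}

\begin{algorithm}[ht]
Put all objects in one class\;
\RepTimes{$\lceil1/\epsilon\rceil$}{
Sort the objects that have not been removed by class, $\Ss$ to a machine\;
\ForEach{class $A$ with $|A|>\Ss$, in parallel}{
Send a sample $R$ as in Lemma~\ref{lem:split} to the first machine holding part of $A$\;
Compute the rule there and broadcast it to the machines holding $A$\;
Apply the rule; the objects of $A$ with the same number form a new class\;
}
}
Move each class to a single machine, and all removed objects to machine 1\;
Broadcast the set $X$ of removed vertices and endpoints of removed edges\;
Let $G_i$ consist of $X$ and the vertices and edges on machine $i$\;
\caption{Compute a layout}\label{alg:layout}
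\end{algorithm}

We check (a) by counting before the samples are sent, and (b) and (c) by counting after the rules are applied. If a check fails, we redo the iteration.

\begin{lemma}\label{lem:layout}
Algorithm~\ref{alg:layout} computes a layout of $G$, in $O(1)$ rounds in expectation and with high probability.
\end{lemma}
\begin{proof}
After sorting, a machine meets at most two classes with more than $\Ss$ objects, so an iteration takes $O(\Ss)$ space and $O(1)$ rounds. There are fewer than $4n$ such classes, so it is redone with probability $O(1/n)$.

By (c), every final class has at most $\max(\Ss,4n/n^{1/2})=\Ss$ objects. After one more sort, a class spans at most two machines, and we move it to the first. By (b), each iteration removes $O(n^{2/3}\log n)$ objects. This bounds $|X|$ and shows that every $G_i$ has size $O(\Ss)$.

Two touching objects stay in one class unless one of them is removed. If $v\notin X$, then neither $v$ nor any edge at $v$ is removed, so they all end up on one machine. Hence each $G_i$ is a subgraph, and different $G_i$ share only $X$.
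\end{proof}

\section{MPC algorithms on embedded planar graphs}\label{sec:algorithms}

In this section $G$ is \emph{any} graph with a layout, and all algorithms are deterministic. Together with Lemma~\ref{lem:layout}, the five claims below prove Theorem~\ref{thm:main}. They all rest on one lemma.

\begin{lemma}\label{lem:summary}
Let $\delta\in\{d,b\}$. In $O(1)$ rounds, all machines can learn a weighted graph $H$ on $X$, of size $O(\Ss)$, such that for every $i$ and all $u,v\in V(G_i)$,
\[
\delta_G(u,v)\le\delta_{G_i\cup H}(u,v)\le c\cdot\delta_G(u,v).
\]
Here $c=O(1)$ for $\delta=d$, and $c=1$ for $\delta=b$. If $u,v\in X$, the same holds with $H$ in place of $G_i\cup H$. Every edge $xy$ of $H$ carries an index $j$ with $w(xy)=\delta_{G_j}(x,y)$.
\end{lemma}
\begin{proof}
Let $K_j$ be the graph on $X$ that has an edge $xy$ of weight $\delta_{G_j}(x,y)$, with index $j$, whenever this value is finite. Machine $j$ sparsifies $K_j$ with $h=\lceil2/\epsilon\rceil$. It does not store $K_j$, but recomputes the next edge of the scan from $G_j$ when needed. By Fact~\ref{fact:greedy}, a sparsified graph on $X$ has $O(|X|^{1+\epsilon/2})=O(\Ss/n^{\epsilon/2})$ edges. So one machine can receive $\lceil n^{\epsilon/2}\rceil$ such graphs and sparsify their union. We merge in this way along a tree of depth $L\le\lceil1/\epsilon\rceil$ and broadcast the graph $H$ obtained at the root. Then $H\subseteq\bigcup_jK_j$, and the ends of every edge $e$ of every $K_j$ are joined in $H$ by a path of cost at most $c\,w(e)$, where $c=\alpha^{L+1}$.

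Every edge of $H$ stands for a path in $G$ of the same cost, which gives the lower bound. For the upper bound, cut an optimal $uv$-path of $G$ at its terminals. Each piece lies in a single $G_j$. A piece that ends at a non-terminal ends at $u$ or $v$, so it lies in $G_i$, and we keep it. Every other piece joins two terminals. It can be replaced by an edge of $K_j$ of no greater cost, and then by a path in $H$ of at most $c$ times that cost.
\end{proof}

\subsection{Counting connected components}
\begin{claim}\label{cl:cc}
In $O(1)$ rounds one can count the components of $G$ and label every vertex $v$ with a representative $\lambda(v)$ of its component.
\end{claim}
\begin{proof}
Represent a component by its smallest terminal or, if it has no terminal, by its smallest vertex. By Lemma~\ref{lem:summary}, a vertex $v$ of $G_i$ reaches the same terminals in $G_i\cup H$ as in $G$. If it reaches none, its whole component lies in $G_i$. In both cases machine $i$ can compute $\lambda(v)$. The number of components is the number of vertices with $\lambda(v)=v$.
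\end{proof}

\subsection{Bipartition}
\begin{claim}
In $O(1)$ rounds one can $2$-color $G$ or detect that it is not bipartite.
\end{claim}
\begin{proof}
We use the standard reduction to connectivity (see, e.g., \cite{AGM}). The double cover of $G$ has vertex set $V(G)\times\{0,1\}$, and edges $(u,0)(v,1)$ and $(u,1)(v,0)$ for each edge $uv$. The double covers of the $G_i$ form a layout of it, with terminals $X\times\{0,1\}$. Apply Claim~\ref{cl:cc} to this layout. If $\lambda(v,0)=\lambda(v,1)$ for some $v$, then $G$ has an odd closed walk. Otherwise, color $v$ white if $\lambda(v,0)<\lambda(v,1)$, and black if not. For an edge $uv$ we have $\lambda(u,0)=\lambda(v,1)$ and $\lambda(u,1)=\lambda(v,0)$, so $u$ and $v$ get different colors.
\end{proof}

\subsection{Minimum spanning tree}
\begin{claim}\label{cl:mst}
In $O(1)$ rounds each machine can learn which of its edges belong to a minimum spanning forest of $G$.
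\end{claim}
\begin{proof}
Break ties between weights by edge identifiers. An edge $uv$ is in the minimum spanning forest if and only if no $uv$-path consists of lighter edges, that is, if and only if $b_G(u,v)=w(uv)$. By Lemma~\ref{lem:summary} with $\delta=b$, machine $i$ can test this for each edge of $G_i$.
\end{proof}

\subsection{Shortest \texorpdfstring{$st$}{st}-path problem}
\begin{claim}
In $O(1)$ rounds one can find a simple $st$-path of length at most $c\cdot d_G(s,t)$, with its edges stored in order, or detect that there is no $st$-path.
\end{claim}
\begin{proof}
Make $s$ and $t$ terminals and apply Lemma~\ref{lem:summary} with $\delta=d$. If $H$ has no $st$-path, neither has $G$. Otherwise, fix a shortest $st$-path in $H$. For each of its edges $xy$, with index $j$, machine $j$ marks the edges of a shortest $xy$-path in $G_j$. The marked edges connect $s$ to $t$ and have total weight at most $c\cdot d_G(s,t)$. Compute a spanning forest $F$ of the marked edges by Claim~\ref{cl:mst}. It remains to list the $st$-path of $F$.

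A \emph{fragment} is a component of some $F\cap G_j$ that contains at least two terminals. Let $B$ be the bipartite graph that joins each fragment to its terminals. It connects $s$ to $t$, as we see by cutting the $st$-path of $F$ at its terminals. It is a forest, because fragments are edge-disjoint and a cycle in $B$ would give a closed walk in $F$ with no repeated edge. With $f$ fragments we have $2f\le|E(B)|<|X|+f$, so $|E(B)|<2|X|$.

Machine 1 therefore collects $B$ and broadcasts its path $s=x_0,C_1,x_1,\dots,C_\ell,x_\ell=t$. The machine holding fragment $C_a$ finds the $x_{a-1}x_a$-path in it and gives the $p$-th edge the key $(a,p)$. The concatenation of these paths repeats no edge, so it is the $st$-path of $F$. Sorting by key puts it in order.
\end{proof}

\subsection{Diameter/Radius}
\begin{claim}
In $O(1)$ rounds one can approximate the diameter and the radius of $G$ within a factor $2c$.
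\end{claim}
\begin{proof}
Make any vertex $s$ a terminal and let $\rho=\max_vd_G(s,v)$. By Lemma~\ref{lem:summary} with $\delta=d$, the maximum $D$ of $d_{G_i\cup H}(s,v)$ over all $i$ and $v\in V(G_i)$ satisfies $\rho\le D\le c\rho$. Since $\mathrm{rad}(G)\le\rho\le\mathrm{diam}(G)\le2\,\mathrm{rad}(G)$, we return $D$ for the radius and $2D$ for the diameter.
\end{proof}

\section{Finding small separators}\label{sec:split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Take the sampled objects, the endpoints of the sampled edges, and the corners of $\Delta$. They form a plane straight-line graph with at most $2|R|+3$ vertices. Complete it to a triangulation of $\Delta$ without adding vertices. The \emph{cells} are the vertices, open edges and open triangles of this triangulation. They partition $\Delta$, there are $O(|R|+1)$ of them, and every sampled object is a cell.

Let $I$ be the graph on the cells in which two cells are adjacent if one lies in the closure of the other. It is planar, being the graph of the barycentric subdivision. Moreover,
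\begin{equation}\label{eq:connected}
\text{the cells that meet a connected set $Y\subseteq\Delta$ induce a connected subgraph of $I$.}
\end{equation}
Otherwise these cells would fall into two non-empty families with no adjacency between them. The closure of a cell consists of the cell and some of its neighbors, so the union of either family would avoid the closure of the other. This would disconnect $Y$.

\paragraph{\it The rule.}
Apply Fact~\ref{fact:LT} to $I$ with $r=n^{2/3}$. This gives a set $Z$ of $O((|R|+1)/n^{1/3})$ cells such that each component of $I-Z$ has at most $n^{2/3}$ cells. Remove every object of $A$ that meets a cell in $Z$. By \eqref{eq:connected}, any other object meets just one component of $I-Z$, and we assign it the number of that component. The union of two touching objects is connected, so by \eqref{eq:connected} they get the same number if neither is removed. The rule is described by the triangulation, the set $Z$ and the component numbers.

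\paragraph{\it The bounds.}
By the Chernoff bound, (a) fails with probability at most $e^{-\Ss/3}$. Let $q=5|A|\ln n/\Ss\ge1$. We show that, with probability $1-O(n^{-2})$, every cell meets at most $q$ objects of $A$.

A cell that meets a sampled object equals it, and so meets no other object. Consider the remaining cells. Each is the relative interior of the convex hull of at most three points, taken from the vertices of $G$ and the corners of $\Delta$. There are at most $(n+3)^3$ such sets, and they do not depend on $R$. If one of them meets more than $q$ objects of $A$, the probability that it meets no sampled object is at most $(1-\Ss/|A|)^q\le n^{-5}$. A union bound gives the assertion.

When both events hold, the number of removed objects is at most $q|Z|=O(|A|\,n^{-1/3}\log n)$, which is (b). Each number is assigned to at most $qn^{2/3}=5|A|\ln n/n^{\epsilon}\le|A|/n^{\epsilon/2}$ objects, which is (c).
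\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Beyond straight-line embeddings}\label{sec:curves}

Suppose now that the edges are non-crossing smooth curves whose total absolute curvatures sum to $\kappa$. We access curves as in~\cite{HT}. A curve is stored in $O(1)$ words. A machine can rotate it by a uniformly random angle, find the points where its tangent has a given direction, and intersect it with a ray.

\begin{theorem}
For such embeddings, Theorem~\ref{thm:main} holds with $N=n+\kappa$ in place of $n$ in the bounds on space and machines.
\end{theorem}
\begin{proof}
Following~\cite{HT}, rotate the drawing by a random angle and break the edges wherever the tangent is vertical. The total absolute curvature of a curve is the total variation of its tangent angle $\vartheta$. By Banach's indicatrix formula, this equals $\int_0^\pi\#\{t:\vartheta(t)\equiv y\pmod\pi\}\,dy$ (compare~\cite{Mil}). The expected number of break points is thus $\kappa/\pi$. We count them for $\lceil\log_2N\rceil$ independent angles at once. By Markov's inequality, with probability at least $1-1/N$ some angle gives at most $N$ break points. We use that angle, and try again if there is none.

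The objects are now the vertices, the break points and the open $x$-monotone arcs between them. An arc touches its endpoints. There are $O(N)$ objects, and we spread them over the machines using prefix sums.

In Section~\ref{sec:split}, replace the triangulation by the trapezoid decomposition of the sample, inside a rectangle that contains the drawing. That is, from each sampled point and each endpoint of a sampled arc, draw vertical segments up and down until they hit another such point, a sampled arc or the rectangle. The cells are the $O(|R|+1)$ vertices, open edges and open bounded faces of the resulting plane graph. Each face is the region between two arcs or sides over an $x$-interval, so it is bounded by a simple closed curve. Hence $I$ is planar and \eqref{eq:connected} holds. A cell that meets a sampled object is contained in it. Every cell is determined by $O(1)$ objects, so there are $N^{O(1)}$ possible cells. The proof of Lemma~\ref{lem:split} therefore applies, with a larger constant in place of $5$.

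Run Algorithm~\ref{alg:layout}, and regard an edge as removed if one of its arcs or break points is removed. The objects of any other edge lie in one class, and we store the edge with that class. This gives a layout, which is all that Section~\ref{sec:algorithms} needs.
\end{proof}

\section{Open Problems}

\paragraph{\it (1.) Less space.}
Breaking a square grid into components of size $\Ss$ requires deleting $\Omega(n/\sqrt{\Ss})$ vertices. A single separator that fits on one machine thus needs $\Ss=\Omega(n^{2/3})$. Is there a comparably short proof of the fully scalable results of~\cite{CZ}?

\paragraph{\it (2.) Exact distances.}
Lemma~\ref{lem:summary} loses a constant factor only because it sparsifies. Can exact $st$-distances be computed from a layout of a planar graph in $O(1)$ rounds?

\end{document}
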